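# Sobolev homeomorphic extension between arbitrary Jordan domains, with no loss of energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a homeomorphism between the boundaries of two arbitrary planar Jordan domains $X$ and $Y$. We give one criterion, valid for all $1\le p\le\infty$, for $\varphi$ to have a homeomorphic $W^{1,p}$ extension, and we construct one extension that works for every such $p$. For $p<\infty$ we show that the infimum of the $p$-energy over homeomorphic extensions equals the infimum over all continuous extensions with values in $\overline Y$. On the disk we prove the analogous identity for Lipschitz constants. In particular, every $L$-Lipschitz embedding of the circle extends to a $\frac\pi2L$-Lipschitz embedding of the disk, and $\frac\pi2$ is optimal.

## 1. Introduction

Let $X,Y\subset\mathbb C$ be bounded Jordan domains and $\varphi:\partial X\to\partial Y$ a homeomorphism. Let $\mathrm{Ext}_p$ be the set of continuous maps $u:\overline X\to\overline Y$ in $W^{1,p}(X)$ that extend $\varphi$. Let $\mathrm{Hom}_p$ be the set of homeomorphisms in $\mathrm{Ext}_p$.

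For a Jordan domain $\Omega$, put $\delta_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$ and let $\omega_x$ be harmonic measure at $x$. The internal distance $d_\Omega(y,y')\in[0,\infty]$ is the infimum of the lengths of curves joining $y$ to $y'$ in $\overline\Omega$. The distance between two sets is the infimum over pairs of their points. We write $\ell$ for length or one-dimensional Hausdorff measure, $|Du|$ for the operator norm, and $\mathbb T=\partial\mathbb D$.

### Previous results

For $X=\mathbb D$, and hence for Lipschitz $X$, it is known when $\mathrm{Hom}_p\neq\emptyset$.

* For $1<p<\infty$, Koski, Onninen and Xu [KOX] proved that the condition is
$$\int_{\mathbb T}\int_{\mathbb T}\frac{d_Y(\varphi(a),\varphi(b))^p}{|a-b|^p}\,da\,db<\infty .$$
* For $p=1$, Koskela, Li, Zhou and Zhu [KLZZ] recently proved that it is $\int_{\mathbb T}d_Y(\varphi(a),y_0)\,da<\infty$, where $y_0\in Y$.
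* For $p=\infty$, Kovalev [K2] proved that an $L$-Lipschitz $\varphi$ has a $CL$-Lipschitz homeomorphic extension, with a very large absolute $C$. An example in [K1] shows that $C\ge 2\pi/(3\sqrt3)$ is necessary.

These theorems use the regularity of $X$ and control the energy only up to constants. For convex $Y$, the Radó–Kneser–Choquet theorem and its variants [AN, AS] give injective minimizers. For Lipschitz $Y$ and $1<p<\infty$, Iwaniec and Onninen [IO] showed that *monotone* Sobolev maps are strong limits of homeomorphisms.

### New results

We first remove all assumptions on $X$. For a small absolute constant $\kappa>0$, fixed in Section 3, define
$$G_\varphi(x)=\sup\big\{d_Y(\varphi(A),\varphi(B)) : A,B\subset\partial X\text{ closed arcs},\ \omega_x(A),\omega_x(B)>\kappa\big\}$$
and $g_\varphi=G_\varphi/\delta_X$. These functions are lower semicontinuous on $X$.

**Theorem 1.** *There is an absolute constant $C$ such that the following hold for all $X,Y,\varphi$.*

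*(a) The map $\varphi$ has a homeomorphic extension $H$, locally Lipschitz in $X$, with $|DH|\le Cg_\varphi$ a.e.*

*(b) Every $u\in\mathrm{Ext}_1$ satisfies*
$$g_\varphi(x)\le \frac{C}{\delta_X(x)^2}\int_{X\cap B(x,C\delta_X(x))}|Du|\quad(x\in X),\qquad \int_Xg_\varphi\le C\int_X|Du|.$$

*Consequently, for every $1\le p\le\infty$,*
$$\mathrm{Hom}_p\ne\emptyset\iff\mathrm{Ext}_p\neq\emptyset\iff g_\varphi\in L^p(X)\iff H\in W^{1,p}(X).$$

The last line follows from (a), (b) and the Hardy–Littlewood maximal theorem. Next we remove the multiplicative constant.

**Theorem 2.** *Let $X,Y$ be arbitrary Jordan domains, $1\le p<\infty$, $u\in\mathrm{Ext}_p$ and $\varepsilon>0$. There are $h\in\mathrm{Hom}_p$, a $C^\infty$ diffeomorphism in $X$, and a function $\eta\geq0$ with $\|\eta\|_{L^p(X)}<\varepsilon$, such that*
$$|Dh(x)\xi|\le|Du(x)\xi|+\eta(x)\qquad\text{for a.e. }x\in X\text{ and all }|\xi|=1.$$
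*In particular, for the operator norm and for the Hilbert–Schmidt norm,*
$$\inf_{h\in\mathrm{Hom}_p}\int_X|Dh|^p=\inf_{u\in\mathrm{Ext}_p}\int_X|Du|^p .$$

**Theorem 3.** *For $X=\mathbb D$ and an arbitrary Jordan domain $Y$,*
$$\inf_{h\in\mathrm{Hom}_\infty}\operatorname{Lip}(h)=\sup_{a\ne b}\frac{d_Y(\varphi(a),\varphi(b))}{|a-b|}.$$
*Every $L$-Lipschitz embedding $\mathbb T\to\mathbb C$ extends to a $\frac\pi2L$-Lipschitz embedding $\overline{\mathbb D}\to\mathbb C$. The constant $\frac\pi2$ cannot be lowered.*

To my knowledge, Theorems 2 and 3 are new already for the disk. For $p=\infty$ and general $X$ we obtain only the bound with an absolute constant given by Theorem 1.

Several ideas are borrowed. Cutting $Y$ along hyperbolic geodesics and filling the cells by Kovalev's theorem comes from [KOX]. Section 4 adapts the work of Petrunin and Stadler on saddle maps [PS]. Section 5 combines the stream functions of Alessandrini and Nesi [AN], replacement over convex cells as in [IO], and an integrable-distortion estimate in the spirit of [IS].

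## 2. Tools

A continuous surjection between compact sets is *monotone* if its fibres are connected. Preimages of connected sets are then connected. Let $\Omega^*$ be the set of points of $\overline\Omega$ at finite $d_\Omega$-distance from $\Omega$.

Besides classical function theory [GM, Po] and elliptic theory [HKM], we use the following results.

* **(T1)** [K2] An $L$-Lipschitz embedding $\mathbb T\to\mathbb C$ extends to a $CL$-Lipschitz homeomorphism of $\mathbb C$, with $C$ absolute.
* **(T2)** [Bi] For a Jordan domain $\Omega$, the space $(\Omega^*,d_\Omega)$ is complete and CAT(0). In particular its geodesics are unique.
* **(T3)** [LS] A Lipschitz map from a subset of $\mathbb R^2$ to a complete CAT(0) space extends to $\mathbb R^2$ with the same constant.
* **(T4)** [St, with Kantorovich duality] Compactly supported probability measures on a complete CAT(0) space have barycentres. The point mass $[y]$ has barycentre $y$, and $d(\operatorname{bar}\mu,\operatorname{bar}\mu')\le\sup\int\psi\,d(\mu-\mu')$, the supremum being over 1-Lipschitz $\psi$.
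* **(T5)** [IKO, HP] For $1\le p<\infty$, each element of $\mathrm{Hom}_p$ is a $W^{1,p}$ limit of elements of $\mathrm{Hom}_p$ that are smooth diffeomorphisms in $X$.
* **(T6)** [MSZ] If $f\in W^{1,1}(X)$ is continuous and $E\subset X$ is Borel, then $\int\ell(E\cap\{f=t\})\,dt=\int_E|\nabla f|$.

**Lemma 4.** *Let $\Omega$ be a Jordan domain. Then $\Omega$ is $d_\Omega$-dense in $\Omega^*$. Moreover, $d_\Omega$ is unchanged if curves are required to lie in $\Omega$ apart from their endpoints.*

*Proof.* Let $y\in\Omega^*\cap\partial\Omega$, and take a simple rectifiable arc in $\overline\Omega$ starting at $y$. If every initial subarc meets $\Omega$, then $y$ is a $d_\Omega$-limit of points of $\Omega$. Otherwise all short initial subarcs lie in $\partial\Omega$. A point of $\Omega$ close enough to an inner point of such a subarc has its nearest boundary point on that subarc, so it is $d_\Omega$-close to $y$. This proves density.

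By density and concatenation, it remains to treat a simple rectifiable arc $\gamma\subset\overline\Omega$ with endpoints in $\Omega$. Let $F$ map $\{|z|>1\}$ conformally onto $\mathbb C\setminus\gamma$. It extends continuously to $\mathbb T$ and maps each of two complementary closed arcs $T^\pm$ homeomorphically onto $\gamma$. By the F. and M. Riesz theorem, $F(r\,\cdot)\to F$ in $W^{1,1}(\mathbb T)$ as $r\downarrow1$.

Put $E=\mathbb C\setminus\overline\Omega$ and $K^\pm=F(T^\pm\cap\overline{F^{-1}(E)})$. These compact sets have union $\gamma\cap\partial\Omega$. They are disjoint. Indeed, by the Schoenflies theorem each $y\in\gamma\cap\partial\Omega$ has arbitrarily small neighbourhoods $O$ with $O\cap E$ connected. For small $O$, the connected set $F^{-1}(O\cap E)$ stays near just one of the two preimages of $y$.

We can therefore cut $\gamma$, at finitely many points of $\Omega$, into subarcs each missing $K^+$ or $K^-$. Suppose $F(T')$ misses $K^+$, where $T'\subset T^+$; the other case is symmetric. An exterior neighbourhood of $T'$ is then mapped onto an open subset of $\overline\Omega$, hence into $\Omega$. Replace $F(T')$ by $F(rT')$ with $r$ near 1, and restore the endpoints by short segments. The length increases by arbitrarily little. ∎

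For distinct $a,b\in\partial\Omega$ and $0<c<\frac12$, let $N_c(a,b)$ be the set of $x\in\Omega$ for which both boundary arcs between $a$ and $b$ have $\omega_x$-measure at least $c$.

**Lemma 5.** *There is $C=C(c)$ such that:*

1. $\int_{N_c(a,b)}\delta_\Omega^{-1}\le C\,d_\Omega(a,b)$;
2. $\ell(\Gamma\cap N_c(a,b))\le C\,d_\Omega(a,b)$ *for every hyperbolic geodesic $\Gamma$;*
3. *if $x\in N_c(a,b)$ and $\gamma$ is a crosscut from $a$ to $b$, then $\ell(\gamma\cap B(x,C\delta_\Omega(x)))\ge\delta_\Omega(x)/C$.*

*Proof.* The set $N_c(a,b)$ lies within bounded hyperbolic distance of the geodesic $\Gamma_{ab}$ from $a$ to $b$. So it is covered by hyperbolic discs $B_j$ of radius $R(c)$, centred at points $x_j$ spaced at unit distance along $\Gamma_{ab}$. By Koebe's theorem, $\int_{B_j}\delta_\Omega^{-1}$ and $\ell(\Gamma\cap B_j)$ are at most $C\delta_\Omega(x_j)$, and $\sum_j\delta_\Omega(x_j)\le C\ell(\Gamma_{ab})$. The Gehring–Hayman theorem and Lemma 4 give $\ell(\Gamma_{ab})\le Cd_\Omega(a,b)$. This proves 1 and 2.

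Assertion 3 is clear if $x\in\gamma$. Otherwise $\gamma$ separates $x$ from one of the two arcs, and Beurling's projection theorem gives
$$c\le\omega(x,\gamma,\Omega\setminus\gamma)\le C\min\Big\{\frac{\delta_\Omega(x)}{\operatorname{dist}(x,\gamma)},\frac{\operatorname{diam}\gamma}{\delta_\Omega(x)}\Big\}^{1/2}.$$
Thus $\gamma$ comes within $C\delta_\Omega(x)$ of $x$ and has diameter at least $\delta_\Omega(x)/C$. ∎

## 3. Proof of Theorem 1

### Part (a)

Tile $X$, in its hyperbolic metric, by regular right-angled pentagons. The edges line up into complete geodesics, called *walls*. Walls that meet are orthogonal, so no three cross pairwise. Distinct walls have no common endpoint, because the reflection group is cocompact. For a wall $W$ with endpoints $a,b$, let $W'$ be the hyperbolic geodesic of $Y$ with endpoints $\varphi(a),\varphi(b)$.

**Definition on the walls.** Two geodesics cross exactly when their endpoints are linked. Hence $W_1'$ and $W_2'$ cross exactly when $W_1$ and $W_2$ do. The walls crossing a given $W$ are pairwise disjoint, so their order along $W$ is determined by their endpoints. Their counterparts therefore cross $W'$ in the same order.

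Put $H(W_1\cap W_2)=W_1'\cap W_2'$. Map each edge $e$ onto the corresponding geodesic segment $e'$, with constant Euclidean speed relative to hyperbolic arclength on $e$. Then $H$ is injective on the union of the walls. It sends points on a given side of $W$ to the corresponding side of $W'$.

**Definition on the tiles.** For a tile $T$, let $T'$ be the closed region bounded by $H(\partial T)$. We have $T=\Psi(T_0)$, where $T_0\subset\mathbb D$ is a fixed pentagon and $\Psi:\mathbb D\to X$ is conformal. The pentagon $T_0$ is bi-Lipschitz equivalent to $\overline{\mathbb D}$. So (T1) and Koebe's theorem extend $H$ to a Lipschitz homeomorphism $T\to T'$ with
$$|DH(x)|\le C\,\ell(\partial T')/\delta_X(x)\quad\text{for a.e. }x\in T.\tag{1}$$

For every wall $W$, the interior of $T'$ lies on the side of $W'$ that corresponds to the side of $W$ containing $T$. Any two tiles are separated by a wall, so $H:X\to Y$ is injective.

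A geodesic ray to $a\in\partial X$ crosses infinitely many walls. The half-planes beyond them give a neighbourhood basis at $a$, and the corresponding half-planes of $Y$ shrink to $\varphi(a)$. Thus $H$ extends continuously by $\varphi$, and it is a homeomorphism $\overline X\to\overline Y$.

**Length of the edges.** Let $x\in T$ and let $e\subset W$ be an edge of $T$. Let $W_1,W_2$ be the walls crossing $W$ at the ends of $e$. The endpoints of $W,W_1,W_2$ cut $\partial X$ into six arcs. Bisect each arc with respect to $\omega_x$. By congruence of the tiles and compactness, all twelve halves have $\omega_x$-measure greater than an absolute constant. This constant is our $\kappa$; note that $\kappa<\frac1{12}$.

Fix $y\in e'$. The union of two adjacent arcs among the six either lies on one side of $W$, or is the arc cut off by $W_1$ or $W_2$ on the side away from $e$. In both cases its image under $\varphi$ has $\omega_y$-measure at most $\frac12$.

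In each of the six arcs, select the half whose image has the smaller $\omega_y$-measure. Some unselected half then has an image of measure at least $\frac1{12}$. It lies between two consecutive selected halves $A,B$. For $a\in A$ and $b\in B$, the arc from $a$ to $b$ containing it has an image of measure in $[\frac1{12},\frac12]$. Hence
$$y\in N_{1/12}(\varphi(a),\varphi(b))\qquad\text{for all }a\in A,\ b\in B.$$

By Lemma 5(2), the points $y\in e'$ that lead to a given pair $(A,B)$ have total length at most $Cd_Y(\varphi(A),\varphi(B))$. There are boundedly many pairs, so $\ell(e')\le CG_\varphi(x)$. Together with (1), this proves (a).

### Part (b)

A *chord* is a component of the intersection of $Y$ with a horizontal or vertical line. Fix $x\in X$, and put $\mu=\varphi_*\omega_x$ and $c=\kappa/6$. A chord is *balanced* if both boundary arcs that it determines have $\mu$-measure at least $c$. Let $n_i(x,t)$ be the number of balanced chords on the line $\{y_i=t\}$, $i=1,2$; this is a Borel function. Set
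$$m(x)=\int_{\mathbb R}\big(n_1(x,t)+n_2(x,t)\big)\,dt.$$

**Lemma 6.** $G_\varphi(x)\le15\,m(x)$.

*Proof.* Assume $m(x)<\infty$ and let $\tau>0$. By averaging over translations, some square grid of mesh $\tau$ carries $n\le m(x)/\tau$ balanced chords. From now on we consider only chords on this grid. Put $\Lambda=5\tau(n+1)$.

An unbalanced chord $\sigma$ cuts off an open arc $J(\sigma)$ with $\mu(J(\sigma))<c$. Let $S(\sigma)$ be the component of $\overline Y\setminus\overline\sigma$ containing $J(\sigma)$. Call a point of $\overline Y$ *central* if it lies in no $S(\sigma)$.

*Claim 1. Two central points $y,y'$ are joined by a path of length at most $\Lambda$ in the $5\tau$-neighbourhood of $\overline Y$.*

Discard the grid lines through $y$ or $y'$. The remaining lines cut the plane into rectangles of diameter less than $5\tau$. Join $y$ and $y'$ to points of $Y$ by paths in $\overline Y$ that miss these lines. Join the two new points by a polygonal path in $Y$, in general position, with the fewest crossings of these lines.

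This path crosses no chord $\sigma$ twice. Otherwise we could replace the part between two consecutive crossings of $\sigma$ by a segment running closely alongside $\sigma$. Every chord met by the new segment separates the two crossing points, so it was also crossed by the discarded part. The number of crossings would drop.

Hence each chord crossed separates $y$ from $y'$, and so is balanced. Joining $y$, the successive crossing points, and $y'$ by straight segments proves the claim.

*Claim 2. A closed arc $A\subset\partial Y$ with $\mu(A)=6c$ is joined to a central point by a segment in $\overline Y$ of length at most $\Lambda$.*

We may assume that $A$ contains no central point. Then the arcs $J(\sigma)$ cover $A$. Each of them lies in a maximal one, because the chords $\sigma'$ with $J(\sigma')\supset J(\sigma)$ have length bounded below and so are finite in number.

Take a minimal finite cover of $A$ by maximal arcs $J_j=J(\sigma_j)$, $1\le j\le k$, numbered in order. Then $k\ge7$, and the union has measure at most $8c<1$. Consecutive arcs overlap without being nested, and non-consecutive arcs are disjoint. The endpoints of $J_2,\dots,J_{k-1}$ lie in $A$.

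It follows that $\sigma_j$ and $\sigma_{j+1}$ cross, perpendicularly, at a point $q_j$. This point is central. Indeed, suppose $q_j\in S(\sigma)$. Whichever of $\sigma_j,\sigma_{j+1}$ is parallel to $\sigma$ would then lie in $S(\sigma)$, contradicting maximality.

The chords $\sigma_2\ni q_2$ and $\sigma_5\ni q_4$ are perpendicular. They are disjoint, since their endpoints are not linked. Their lines meet at a point within $|q_2-q_4|\le\Lambda$ of both $q_2$ and $q_4$. One of the two chords omits this point, so it has an endpoint within $\Lambda$ of its central point $q_2$ or $q_4$. This proves Claim 2.

By the two claims, any two closed arcs of $\mu$-measure greater than $\kappa$ are joined by a path of length at most $3\Lambda\le15(m(x)+\tau)$ in the $5\tau$-neighbourhood of $\overline Y$. Let $\tau\to0$ and apply the Arzelà–Ascoli theorem. ∎

Now let $u=(u_1,u_2)\in\mathrm{Ext}_1$. By (T6), the set $E_{i,t}=X\cap\{u_i=t\}$ has finite length for a.e. $t$. Fix such a $t$ and a chord $\sigma\subset\{y_i=t\}$, with endpoints $\varphi(a_\sigma),\varphi(b_\sigma)$.

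The compact set $u^{-1}(\overline\sigma)$ meets $\partial X$ only at $a_\sigma,b_\sigma$, and it separates the two remaining boundary arcs in $\overline X$. So it contains a continuum joining $a_\sigma$ to $b_\sigma$. Having finite length, this continuum contains a crosscut $\gamma_\sigma$ from $a_\sigma$ to $b_\sigma$. Each point of $E_{i,t}$ lies on at most two of these crosscuts.

The chord $\sigma$ is balanced for $x$ exactly when $x\in N_c(a_\sigma,b_\sigma)$. Parts 3 and 1 of Lemma 5 therefore give
$$\delta_X(x)\,n_i(x,t)\le C\,\ell\big(E_{i,t}\cap B(x,C\delta_X(x))\big),\qquad\int_X\frac{n_i(x,t)}{\delta_X(x)}\,dx\le C\,\ell(E_{i,t}).$$
Integrate in $t$, sum over $i$, and use (T6) and Lemma 6. This proves (b). ∎

## 4. Removing folds without stretching

**Proposition 7.** *Let $P,Q$ be closures of Jordan domains. Let $w:P\to Q$ be Lipschitz and map $\partial P$ homeomorphically onto $\partial Q$. Then there is a monotone Lipschitz map $v:P\to Q$ with*
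$$v=w\text{ on }\partial P,\qquad|Dv\,\xi|\le|Dw\,\xi|\ \text{ a.e. in }\operatorname{int}P,\text{ for all }\xi.\tag{2}$$

*Proof.* Every Lipschitz map $v:P\to Q$ satisfying (2) has constant at most $\operatorname{Lip}(w)$. To see this, split a segment at its first and last points on $\partial P$. The constraint on $Dv$ is convex, so these maps form a compact set in the uniform topology. Choose $v$ in this set to minimize $\int_{\operatorname{int}P}\|Dv\|^2$, where $\|\cdot\|$ is the Hilbert–Schmidt norm.

**Step 1.** *If $s\subset Q$ is a closed segment or a point, then every component of $P\setminus v^{-1}(s)$ meets $\partial P$.*

Suppose a component $O$ does not. Then $O$ is open and $v(\partial O)\subset s$. Let $\pi$ be the Euclidean nearest-point projection onto $s$. Replacing $v$ by $\pi\circ v$ on $O$ preserves (2), and a.e.
$$\|Dv\|^2=\|D(\pi\circ v)\|^2+\|D(v-\pi\circ v)\|^2.$$
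By minimality, $v-\pi\circ v$ is constant on $O$. It vanishes on $\partial O$, so $v(O)\subset s$, a contradiction.

**Step 2.** *Almost every $y\in\operatorname{int}Q$ has exactly one preimage.*

The map $v$ is onto, by degree. By the area formula, for a.e. $y\in\operatorname{int}Q$ it has an invertible derivative at every preimage of $y$. Suppose such a $y$ has two preimages $x_1\neq x_2$.

For $e\in\mathbb T$, let $s_e$ be the component of $Q\cap(y+\mathbb Re)$ containing $y$. The closed crosscut through $y$ contained in $s_e$ divides the rest of $Q$ into two relatively open sets $Q_e^\pm$. We label them so that $y\pm tie\in Q_e^\pm$ for small $t>0$.

For either sign and $j=1,2$, start from $x_j$ along a short segment in the direction $\pm Dv(x_j)^{-1}(ie)$. By Step 1, we can continue to $\partial P$ while avoiding $v^{-1}(s_e)$. Call the result an *escape path*. Apart from its initial point, it lies in $v^{-1}(Q_e^\pm)$.

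An *$e$-path* is a path $\alpha:[-1,1]\to P$ with $\alpha(0)=x_1$, $\alpha(\pm1)\in\partial P$, and $v(\alpha(t))\in Q_e^\pm$ for $\pm t>0$. Close it up by the positively oriented arc of $\partial P$ from $\alpha(1)$ to $\alpha(-1)$. Let $k(e)$ be the winding number of this loop about $x_2$.

The number $k(e)$ does not depend on $\alpha$. Indeed, the sets $\partial P\cap v^{-1}(Q^\pm_e)$ are arcs. So two such loops differ by a loop in $v^{-1}(Q_e^+)\cup\{x_1\}$ and a loop in $v^{-1}(Q_e^-)\cup\{x_1\}$. Neither of these winds about $x_2$, because each misses the escape path from $x_2$ of the opposite sign.

The function $k$ is locally constant. To see this, take the $e$-path formed by two escape paths from $x_1$. Near $x_1$ its image is transverse to all directions near $e$. The rest of its image is a compact set disjoint from $s_e$. This set is also disjoint from $s_{e'}$ for $e'$ near $e$, since all limit points of $s_{e'}$ as $e'\to e$ lie in $s_e$. So the path is an $e'$-path as well.

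Thus $k$ is constant on $\mathbb T$. But reversing an $e$-path gives a $(-e)$-path, and the two closed loops add up to $\partial P$. Hence $k(e)+k(-e)=1$, which is impossible for a constant integer.

**Step 3.** *The map $v$ is monotone.*

Extend $v$ to the sphere $S^2$ by a homeomorphism between the closed exteriors of $P$ and $Q$. The extension has degree $\pm1$. By Step 2, the points with a single preimage are dense.

For each open disc $V\subset S^2$, some component $U(V)$ of $v^{-1}(V)$ has nonzero degree and so maps onto $V$. It contains the preimage of every point of $V$ that has a single preimage. Hence $U(V)$ is unique, and $V'\subset V$ implies $U(V')\subset U(V)$. If $\overline{V'}\subset V$, then $\overline{U(V')}\subset U(V)$.

It follows that $K(y)=\bigcap_{V\ni y}U(V)$ is a nonempty continuum, and that it is a component of $v^{-1}(y)$. By Step 1, $S^2\setminus v^{-1}(y)$ is connected, and therefore so is $S^2\setminus K(y)$. By Alexander duality, $K(y)$ has the Čech cohomology of a point.

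The set $Z=\bigcup_yK(y)$ is closed. Indeed, suppose $z_j\in Z$, $z_j\to z$ and $v(z)\in V$. Then $z_j\in U(V)$ for large $j$, so $z\in U(V)$.

The Vietoris–Begle theorem says that a continuous surjection of compact metric spaces with acyclic fibres induces isomorphisms in Čech cohomology. Applied to $v:Z\to S^2$, it gives $\check H^2(Z)\ne0$. So $Z=S^2$, and every fibre $v^{-1}(y)=K(y)$ is connected. ∎

## 5. From monotone maps to homeomorphisms

Call $v:\overline X\to\overline Y$ *admissible* if it is a monotone extension of $\varphi$, is locally Lipschitz in $X$, and satisfies $v(X)\subset Y$.

**Proposition 8.** *For every admissible $v$ and $\varepsilon>0$, there is an admissible homeomorphism $h$ with*
$$|Dh\,\xi|\le|Dv\,\xi|+\varepsilon\quad\text{a.e., for all }|\xi|=1.\tag{3}$$

*Proof.* Fix an open disc $B\Subset Y$ and put $U=v^{-1}(B)\Subset X$. By monotonicity, $U$ and its complement are connected. So $U$ is simply connected, and its boundary points are regular for the Dirichlet problem. Also $v(\partial U)=\partial B$. In Steps 1–3 we replace $v|_U$ by a homeomorphism onto $B$ that satisfies (3) and has the same boundary values.

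**Step 1: finitely many constraints.** Enumerate the pairs $(D_j,\xi_j)$, where $D_j\subset U$ is a disc with rational centre and radius and $\xi_j$ belongs to a countable dense subset of $\mathbb T$. Let $h_n$ minimize $\mathcal E(h)=\int_U\|Dh\|^2$ over $v+W_0^{1,2}(U,\mathbb R^2)$ subject to
$$q_j(h):=\frac1{|D_j|}\int_{D_j}\big(|Dh\,\xi_j|^2-|Dv\,\xi_j|^2\big)-\varepsilon^2\le0,\qquad1\le j\le n.$$

The problem is convex and $q_j(v)=-\varepsilon^2<0$. By the Kuhn–Tucker theorem there are $\lambda_j\ge0$ such that $\lambda_jq_j(h_n)=0$ and $h_n$ minimizes $\mathcal E+\sum\lambda_jq_j$ on all of $v+W^{1,2}_0$. Comparison with $v$ gives
$$\mathcal E(h_n)+\varepsilon^2\sum_j\lambda_j\le\mathcal E(v).$$

Both coordinates of $h_n$ solve $\operatorname{div}(M_n\nabla f)=0$, where
$$M_n=I+\sum_{j\le n}\lambda_j\frac{\mathbf 1_{D_j}}{|D_j|}\,\xi_j\otimes\xi_j .$$
Each $M_n$ is bounded and $M_n\ge I$. The estimate that is uniform in $n$ is
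$$\int_U\operatorname{tr}M_n\le2|U|+\varepsilon^{-2}\mathcal E(v).\tag{4}$$

Each $h_n$ is continuous on $\overline U$ and equals $v$ on $\partial U$. The family is equicontinuous on $\overline U$. Indeed, about any point, the Courant–Lebesgue lemma gives a circle of radius in $(r,\sqrt r)$ whose part in $U$ has $h_n$-image of length $O(|\log r|^{-1/2})$. Either this circle bounds a disc in $U$, or its arcs in $U$ end on $\partial U$, where $h_n=v$. In both cases the maximum principle bounds the oscillation inside the circle.

A subsequence thus converges, uniformly and weakly in $W^{1,2}$, to a map $h$ satisfying all the constraints. By Lebesgue differentiation, $h$ satisfies (3). So $h-v$, extended by zero, is Lipschitz. The maximum principle gives $h(\overline U)\subset\overline B$.

**Step 2: conjugate functions.** Fix $n$ and $e\in\mathbb T$, and let $f=e\cdot h_n$. Define $\tilde f$, up to a constant, by $\nabla\tilde f=iM_n\nabla f$. Then $\tilde f=e\cdot\tilde h_n$ for a map $\tilde h_n$ independent of $e$. The map $F=f+i\tilde f$ satisfies
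$$|DF|^2\le|\nabla f|^2+|M_n\nabla f|^2\le(1+\operatorname{tr}M_n)\det DF.\tag{5}$$
So $F$ is quasiregular and nonconstant. We show that it is injective.

First, each set $\{f>t\}$ is connected. Let $O,O'$ be components. By the maximum principle, their closures contain points of $\partial U$ where $e\cdot v>t+\beta$, for some $\beta>0$. The set
$$R=\{y\in B:e\cdot y>t+\beta,\ \operatorname{dist}(y,\partial B)<\beta'\}$$
is connected, so $v^{-1}(R)$ is connected. It meets both $O$ and $O'$. For small $\beta'$ we have $|h_n-v|<\beta$ on $v^{-1}(R)$, so $f>t$ there. Hence $O=O'$. Likewise $\{f<t\}$ is connected.

By Stoilow factorization, $F$ is holomorphic after a homeomorphic change of variable. In that variable $f$ has no critical point. Otherwise, with $t$ the critical value, we could join two sectors where $f>t$ by a Jordan curve through the critical point. This curve would enclose a sector where $f<t$, contrary to the minimum principle.

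So each level set of $f$ is a disjoint union of properly embedded lines. Two such lines would force $\{f\ne t\}$ to have at least three components. Thus each nonempty level set is a single line, along which $\tilde f$ is strictly monotone. Hence $F$ is injective.

**Step 3: the limit is injective in $U$.** Suppose $h(x)=h(x')$ with $x\ne x'$. Choose unit vectors $e_n\perp\tilde h_n(x')-\tilde h_n(x)$, and assume $e_n\to e$. Let $F_n$ be the map of Step 2 for $e_n$, translated so that $F_n(x)=0$. Then
$$0<r_n:=|F_n(x')|\le|h_n(x')-h_n(x)|\to0.$$

Choose $x''\in U$ with $e\cdot h(x'')\ne e\cdot h(x)$. There is $r_0>0$ such that $|F_n|>r_0$ on a fixed neighbourhood of $x''$ for all large $n$. Take a smooth Jordan curve in $U$ through $x''$, with $x'$ inside and $x$ outside. For small $s_0$, its parallel curves $\Gamma_s$, $|s|<s_0$, meet that neighbourhood and also have $x'$ inside and $x$ outside.

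The map $F_n$ is open and vanishes only at $x$, so $\min_{\Gamma_s}|F_n|\le r_n$. Put $A_n=\{r_n<|F_n|<r_0\}$. For a.e. $s$ we then have
$$\int_{\Gamma_s\cap A_n}\frac{|DF_n|}{|F_n|}\ge\log\frac{r_0}{r_n}.$$
Integrate in $s$, and use (5), (4) and the injectivity of $F_n$:
$$2s_0\log\frac{r_0}{r_n}\le\Big(\int_U(1+\operatorname{tr}M_n)\Big)^{1/2}\Big(\int_{A_n}\frac{\det DF_n}{|F_n|^2}\Big)^{1/2}\le C\Big(\log\frac{r_0}{r_n}\Big)^{1/2}.$$
Here $C$ is independent of $n$, which contradicts $r_n\to0$.

By invariance of domain, $h(U)$ is open and hence lies in $B$. It is closed in $B$ because $h(\partial U)\subset\partial B$. So $h:U\to B$ is a homeomorphism. The replacement leaves the fibres over $\overline Y\setminus B$ unchanged.

**Step 4: covering $Y$.** Take a locally finite Whitney cover of $Y$ by open discs with $\operatorname{diam}B\le\operatorname{dist}(B,\partial Y)$, each meeting boundedly many others. Split it into finitely many families of disjoint discs, say $k$ families.

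Perform the replacement simultaneously over all discs of the first family, with $\varepsilon/k$ in place of $\varepsilon$. The preimages of these discs are locally finite in $X$, and $v(x)$ moves by at most $\delta_Y(v(x))$. So the new map is continuous up to the boundary and admissible.

Repeat with each remaining family. One-point fibres remain one-point fibres, so the final map is injective. ∎

## 6. Proof of Theorem 2

Let $H$ be the map of Theorem 1; it belongs to $\mathrm{Hom}_p$. We construct a locally Lipschitz map $w:X\to Y$ that equals $H$ near $\partial X$ and stretches little more than $u$.

The distance $d_Y$ is lower semicontinuous, hence Borel. For a disc $D\Subset X$ and a.e. pair $(x,x')\in D\times D$,
$$d_Y(u(x),u(x'))\le\int_{[x,x']}|Du|,$$
and the right side belongs to $L^p(D\times D)$. The set $u^{-1}(Y)$ is open and nonempty, and $X$ is connected. It follows that $u\in Y^*$ a.e. and that
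$$\theta:=d_Y(u,H)\in L^p_{\rm loc}(X).$$
If $\psi$ is 1-Lipschitz on $(Y^*,d_Y)$, absolute continuity on lines gives $|\partial_\xi(\psi\circ u)|\le|Du\,\xi|$.

**Step 1: a cutoff.** Let $a\in\partial X$ and $s<\frac12\operatorname{diam}X$. Every arc of $X\cap\partial B(a,s)$ ends on $\partial X$, where $u=H$. So for a.e. $s$, on this set,
$$\theta\le\int_{X\cap\partial B(a,s)}(|Du|+|DH|).$$
Hölder's inequality and integration in $s$ give, for small $r$,
$$\int_{X\cap B(a,3r)}\theta^p\le(6\pi r)^p\int_{X\cap B(a,3r)}(|Du|+|DH|)^p.$$
Summing over a maximal $r$-separated subset of $\partial X$, we get $r^{-p}\int_{\{\delta_X<2r\}}\theta^p\to0$ as $r\to0$. Hence there is $\chi\in C_c^\infty(X,[0,1])$ with
$$\|(1-\chi)DH\|_p+\|\theta\nabla\chi\|_p<\varepsilon.$$
Fix a compact neighbourhood $K\subset X$ of $\operatorname{supp}\chi$.

**Step 2: a measure-valued mollification.** Let $\rho$ be a standard mollifier of radius $t<\operatorname{dist}(\operatorname{supp}\chi,\partial K)$. By Lemma 4, for any $\tau>0$ there is a measurable $\tilde u:K\to Y$ with finite range and $\int_Kd_Y(u,\tilde u)<\tau$. For $x\in K$ put
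$$\mu_x=\chi(x)\int\rho(x-z)\,[\tilde u(z)]\,dz+(1-\chi(x))\,[H(x)].$$

For $\psi$ as above, let
$$f_\psi(x)=\int\psi\,d\mu_x=\big(\chi\cdot\rho*(\psi\circ\tilde u)+(1-\chi)\,\psi\circ H\big)(x).$$
These functions are locally Lipschitz in $\operatorname{int}K$, uniformly in $\psi$. Replacing $\tilde u$ by $u$ changes $\nabla f_\psi$ by at most $C(\chi,\rho)\tau$. Since $H$ is locally Lipschitz, on $\operatorname{supp}\chi$ we have
$$|\rho*(\psi\circ u)-\psi\circ H|\le\rho*\theta+C(H,K)\,t.$$

Choose $t$ small and then $\tau$ small. The product rule gives $|\partial_\xi f_\psi|\le|Du\,\xi|+\eta_0$ a.e. for $|\xi|=1$, where
$$\eta_0(x)=\chi(x)\int\rho(x-z)|Du(z)-Du(x)|\,dz+\big((1-\chi)|DH|+|\nabla\chi|\,\rho*\theta\big)(x)+\varepsilon.$$
The function $\eta_0$ is independent of $\psi$ and $\xi$. For small $t$ it satisfies $\|\eta_0\|_{L^p(X)}\le(2+|X|^{1/p})\varepsilon$.

**Step 3: barycentres.** All the $\mu_x$ are supported in the compact set $S=\tilde u(K)\cup H(K)\subset Y$. Exhaust $Y$ by increasing Jordan domains $V\Subset Y$ containing $S$. By Lemma 4 and Dini's theorem, $d_V\to d_Y$ uniformly on $S\times S$. Near the diagonal both distances are Euclidean. So we can fix $V$ with $d_V\le(1+\varepsilon)d_Y$ on $S\times S$.

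For $x\in K$, let $w(x)$ be the barycentre of $\mu_x$ in $(V^*,d_V)$, and put $w=H$ elsewhere. Then $w=H$ off $\operatorname{supp}\chi$. Real-valued Lipschitz functions extend from $S$ to $Y^*$ with the same constant, so (T4) gives
$$|w(x)-w(x')|\le(1+\varepsilon)\sup_\psi|f_\psi(x)-f_\psi(x')|\qquad(x,x'\in K).$$
Countably many $\psi$ suffice, because $S$ is compact. Hence $w$ is locally Lipschitz, and integration along lines gives
$$|Dw\,\xi|\le(1+\varepsilon)\big(|Du\,\xi|+\eta_0\big)\quad\text{a.e. in }X,\text{ for all }|\xi|=1.$$

**Step 4: injectivity.** Apply Proposition 7 to $w$, with $Q=\overline V$ and $P=H^{-1}(Q)$. Extend the resulting map by $H$ outside $P$. The extension is admissible, and Proposition 8 gives a homeomorphic extension $h$ of $\varphi$ with
$$|Dh\,\xi|\le|Du\,\xi|+\big(\varepsilon|Du|+(1+\varepsilon)\eta_0+\varepsilon\big).$$
The term in brackets has $L^p$ norm $O(\varepsilon)$. By (T5), $h$ can be made a smooth diffeomorphism at an arbitrarily small further cost in $L^p$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

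## 7. Proof of Theorem 3

Let $\lambda$ be the supremum in the statement. A homeomorphic extension $h$ maps the segment $[a,b]$ to a curve in $\overline Y$, so $\operatorname{Lip}(h)\ge\lambda$.

Conversely, suppose $\lambda<\infty$. Then $\ell(\varphi(I))\le\lambda\,\ell(I)$ for all arcs $I\subset\mathbb T$. So a Riemann map $f:\mathbb D\to Y$ has derivative in the Hardy space $H^1$. Define a homeomorphic extension $\Phi$ of $\varphi$ by $\Phi(ra)=f\big(rf^{-1}(\varphi(a))\big)$, and put $V_r=f(r\mathbb D)$. As $r\uparrow1$:

1. $\ell(\Phi(rI))\to\ell(\varphi(I))$ for each arc $I$;
2. $\ell(\Phi([r,1]a))\to0$ for each $a\in\mathbb T$, by the Fejér–Riesz inequality;
3. $\limsup d_{V_r}(\Phi(ra),\Phi(rb))\le\lambda|a-b|$ for all $a,b\in\mathbb T$.

For 3, fix $r'$ near 1 and use Lemma 4 to join $\Phi(r'a)$ to $\Phi(r'b)$ by a nearly shortest curve in $Y$. This curve lies in $V_r$ for $r$ near 1, and the radial pieces are short by 2.

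**Cells.** Fix $\varepsilon>0$ and then a large integer $n$. At level $k\ge0$, divide $\mathbb T$ into equal arcs of length $s_k=2\pi/(2^kn)$, each level refining the previous one. Put $R_k=1-2s_k$, so that $R_{k+1}-R_k=s_k$.

Choose $r_k\uparrow1$ so that, for all arcs $I$ and division points $a$ of level $k$,
$$\ell(\Phi(r_kI))\le(\lambda+\varepsilon)s_k,\qquad\ell(\Phi([r_k,1]a))\le\varepsilon s_k.$$
Require also that $d_{V_{r_0}}(\Phi(r_0a),\Phi(r_0b))\le(\lambda+\varepsilon)|a-b|$ for all division points $a,b$ of level 0.

Pair the central cell $R_0\overline{\mathbb D}$ with $\overline{V_{r_0}}$. For each arc $I$ of level $k$, pair the cell $[R_k,R_{k+1}]I$ with $\Phi([r_k,r_{k+1}]I)$. Map the edges $R_kI$ and $[R_k,R_{k+1}]a$ onto the corresponding target edges at constant speed. We estimate these boundary maps in the internal metric of each target cell.

In polar coordinates, a non-central cell is a square of side $s_k$. The speed is at most $\lambda+\varepsilon$ on its angular sides and at most $\varepsilon$ on its radial sides. So the boundary map is $(\lambda+2\varepsilon)$-Lipschitz in these coordinates. For points on the same or adjacent sides, follow the boundary. For points on opposite sides, use that half the target perimeter is at most $(\lambda+2\varepsilon)s_k$.

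In the central cell, the images of $R_0a$ and $R_0b$ are at internal distance at most
$$(\lambda+\varepsilon)\min\{\operatorname{arc}(a,b),\ |a-b|+2s_0\},$$
where $\operatorname{arc}$ is arclength distance on $\mathbb T$. For large $n$ this is at most $(\lambda+2\varepsilon)|a-b|$.

**Filling the cells.** By (T2) and (T3), each boundary map extends to a Lipschitz map into its target cell, with derivative at most $(\lambda+2\varepsilon)/R_0$. By Proposition 7 we may take this extension monotone.

The glued map is monotone. Indeed, a fibre over a point of an edge is a union of connected sets, all containing the unique preimage of that point on the edges. The cells shrink near the boundary, so the glued map extends continuously by $\varphi$. It is therefore admissible.

Proposition 8 now gives a homeomorphic extension with Lipschitz constant at most $(\lambda+2\varepsilon)/R_0+\varepsilon$. Letting $n\to\infty$ and $\varepsilon\to0$ proves the identity.

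**The constant $\pi/2$.** Suppose $\operatorname{Lip}(\varphi)=1$. Then
$$d_Y(\varphi(a),\varphi(b))\le\operatorname{arc}(a,b)\le\tfrac\pi2|a-b|.$$
If $\lambda=\pi/2$, compactness gives antipodal points whose images are at internal distance $\pi$. Both boundary arcs between the images would then be geodesics, contradicting (T2). So $\lambda<\pi/2$, and a $\frac\pi2$-Lipschitz homeomorphic extension exists.

For sharpness, take a smooth simple unit-speed arc $\gamma:[0,\pi]\to B(0,\varepsilon)$ and set
$$\varphi_s(e^{it})=\gamma(|t|)+is\,(\sin t)\,\gamma'(|t|),\qquad|t|\le\pi.$$
For small $s>0$ this is an embedding, and it bounds a tube $Y_s$ that shrinks to $\gamma$ as $s\to0$. Its speed is at most $1+O(s)$ and its image has diameter at most $2\varepsilon+2s$. Hence
$$\limsup_{s\to0}\operatorname{Lip}(\varphi_s)\le\varepsilon/\sin\varepsilon.$$

By Arzelà–Ascoli and lower semicontinuity of length, $\liminf_{s\to0}d_{Y_s}(\varphi_s(1),\varphi_s(-1))\ge\pi$. So every homeomorphic extension of $\varphi_s$ has Lipschitz constant at least $\pi/2-o(1)$. Letting $\varepsilon\to0$ finishes the proof. ∎
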